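# A short proof of the pathwise Burkholder–Davis–Gundy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siorpaes proved pathwise Burkholder–Davis–Gundy inequalities for càdlàg semimartingales and moderate Young functions. We give a short, self-contained proof of his theorem, with the same integrands, the same regularity statements and a smaller constant. The proof consists of two one-step estimates, both based on minimising $z+c/z$, followed by a single passage to the limit. It works unchanged in $\mathbb R^\nu$, with constants independent of $\nu$.

## 1. The theorem

Let $X$ be a càdlàg semimartingale with values in $\mathbb R^\nu$, on a filtered probability space satisfying the usual conditions. Products of vectors are scalar products, so $x^2=|x|^2$. Put
$$S_t=\sqrt{[X]_t},\qquad M_t=\sup_{v\le t}|X_v|,\qquad (K\cdot X)_t=\int_{(0,t]}K\,dX .$$
Here $[X]$ is the sum of the quadratic variations of the coordinates, with $[X]_0=X_0^2$. All processes vanish at negative times, and $0/0=0$.

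Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing and right-continuous, with $\phi(0-)=0$, and let $\Phi(x)=\int_0^x\phi(a)\,da$. Assume that for some $p\in[1,\infty)$
$$x\phi(x)\le p\,\Phi(x)\qquad(x\ge0).\tag{1}$$

For $0\le s<u$ define
$$F^{(s)}_u=\frac{X_{u-}-X_{s-}}{R^{(s)}_u},\qquad R^{(s)}_u=\Big([X]_{u-}-[X]_{s-}+\sup_{s\le v<u}(X_v-X_{s-})^2\Big)^{1/2},$$
and set $F^{(s)}_u=0$ for $u\le s\le\infty$. Note that $|F^{(s)}_u|\le1$. With $C_a=\inf\{t:S_t>a\}$ and $D_a=\inf\{t:M_t>a\}$, let
$$H_u=p\int_{[0,S_{u-})}F_u^{(C_a)}\,d\phi(a),\qquad G_u=p\int_{[0,M_{u-})}F_u^{(D_a)}\,d\phi(a).$$

**Theorem.** *The processes $H$ and $G$ are left-continuous and predictable. Almost surely, for all $t\ge0$,*
$$\Phi(S_t)\le\Phi(6pM_t)-(H\cdot X)_t,\qquad \Phi(M_t)\le\Phi(6pS_t)+2(G\cdot X)_t.\tag{2}$$
*If $\phi$ is continuous and $\phi(0)=0$, then $H$ and $G$ also have right limits, and*
$$H_u=p\int_{[0,u)}F^{(s)}_u\,d\phi(S_s),\qquad G_u=p\int_{[0,u)}F^{(s)}_u\,d\phi(M_s).\tag{3}$$

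By (1), the function $x^{-p}\Phi(x)$ is nonincreasing, so
$$\Phi(6px)\le(6p)^p\,\Phi(x).$$

The main theorem of Siorpaes [S, Theorem 5] concerns the case where $\nu=1$, $\phi$ is unbounded, $\phi(0)=0$, and $p=\sup_{x>0} x\phi(x)/\Phi(x)$ is finite. It has exactly these integrands and these conclusions, with $p(6p)^p\Phi(x)$ in place of $\Phi(6px)$. It is therefore contained in the theorem above.

## 2. Previous work and what is new

Beiglböck and Siorpaes [BS] proved the inequalities for finite real sequences and $\Phi(x)=x^p$. The core of their paper is the case $p=1$, the pathwise Davis inequality. It rests on [BS, Lemma 5.1], which they describe as "a somewhat tedious exercise in calculus" and prove in seven cases.

The only proof of the general theorem that I know is the one in [S]. It quotes the discrete Davis inequality and extends it to continuous time. It then restarts the semimartingale at the stopping times $C_a$ and $D_a$ in shifted filtrations, and averages over $a$ by the stochastic Fubini theorem. It concludes with inequalities for the conjugate Young function. Three further arguments give the measurability of the integrands, formula (3), and the right limits.

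Other proofs cover parts of the statement or variants of it. For continuous processes one can use Itô's formula; see [BS, §4], [S, §3] and Lowther [L]. Wollgast and Zorin-Kranich [WZ], building on Burkholder [B], prove a vector-valued pathwise bound for the square function, with a different integrand. Zorin-Kranich [Z] adapts a function from [BS] to prove a weighted vector-valued maximal inequality, with larger constants.

I keep two known ideas. The potentials $U$ and $V$ below are those of [BS], up to normalisation and linear terms. Averaging restarted Davis inequalities is Garsia's idea [G], and it is built into the definition of $H$ and $G$. The simplifications are as follows.

1. **The discrete inequality is proved in a few lines.** For each potential, we replace the updated denominator by a convenient intermediate one. This removes the calculus and the seven cases, and it works in any Hilbert space.
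2. **We average before passing to the limit.** A limit from discrete time is set aside in [S, §4] because the averaging measure would vary with the grid. We discretise $X$ but keep the exact times $C_a$ and $D_a$, so the measure stays fixed. No shifted filtration or stochastic Fubini theorem is needed, and predictability comes with the approximation.
3. **One bound on the denominator suffices for all limits.** Inequality (8) below gives the convergence of the integrands, their left-continuity, and their right limits.

The last step uses a tangent line of $\Phi$ in place of the conjugate function. This is a classical way to finish the Garsia–Neveu lemma (cf. [LLP]), and it saves the factor $p$. The independence of $\nu$ is a by-product; the constants in [S, §9] depend on $\nu$.

We use two textbook facts about semimartingales, applied coordinatewise.

- **(Q)** Along deterministic partitions with mesh tending to zero, $X_0^2$ plus the sum of the squared increments converges to $[X]$, uniformly on compacts in probability [JS, I.4.47].
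- **(D)** If predictable processes $K^n$ converge pointwise to $K$ and are dominated by one locally bounded predictable process, then $(K^n\cdot X)_t\to(K\cdot X)_t$ in probability [JS, I.4.31].

## 3. The discrete inequality

**Lemma.** *Let $y_0=0,y_1,\dots,y_N$ be vectors in a real Hilbert space. Put*
$$q_k=\Big(\sum_{j=1}^k(y_j-y_{j-1})^2\Big)^{1/2},\qquad m_k=\max_{j\le k}|y_j|,\qquad r_k=\sqrt{q_k^2+m_k^2},\qquad h_k=\frac{y_k}{r_k},$$
*and $I=\sum_{k<N}h_k(y_{k+1}-y_k)$. Then*
$$q_N\le 3m_N-I,\qquad m_N\le 6q_N+2I .$$

*Proof.* At each index define
$$E=m^2-y^2\ge0,\qquad P=q^2+y^2,\qquad U=2r+\frac Er,\qquad V=r+\frac Pr .$$
Consider one step, from $y$ to $y'=y+d$, and mark the new values with primes. Let $\delta=m'-m$ and $\sigma=q'-q$. We claim that
$$U'\le U+6\delta-2hd,\tag{4}$$
$$V'\le V+6\sigma+2hd.\tag{5}$$
Summing these over the steps proves the lemma, since $U_0=V_0=0$, $U_N\ge2q_N$ and $V_N\ge m_N$.

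If $r=0$, then $h=0$, $\delta=\sigma=|d|$ and $U'=V'=2\sqrt2\,|d|$, so both claims hold. Assume now that $r>0$.

*Proof of (4).* Let $\rho=\sqrt{r^2+d^2-\delta^2}$. Since $0\le\delta\le|d|$, we have $\rho\ge r\ge m$. Expanding squares gives
$$r'^2=\rho^2+2m\delta+2\delta^2\le(\rho+2\delta)^2,\qquad \rho^2+E'=r^2+E+2m\delta-2yd .$$
Using $r'\ge r$ and $2\rho\le r+\rho^2/r$, we obtain
$$U'\le4\delta+2\rho+\frac{E'}r\le4\delta+r+\frac{\rho^2+E'}r=U+\Big(4+\frac{2m}r\Big)\delta-2hd .$$
As $m\le r$, this proves (4).

*Proof of (5).* Let $\lambda=r+\sigma$. The function $z\mapsto z+P'/z$ is minimal at $\sqrt{P'}$ and increases from there on. Either $m'=|y'|$, and then $r'=\sqrt{P'}$; or $m'=m$, and then $\sqrt{P'}\le r'\le\lambda$ by the triangle inequality in the plane. In both cases $V'\le\lambda+P'/\lambda$.

Now
$$P'=P+2yd+2d^2,\qquad yd=(\lambda-\sigma)\,hd\le\lambda\, hd+\sigma|d|,\qquad d^2=\sigma(q+q').$$
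Since $P/\lambda\le P/r$, it follows that
$$V'\le V+2hd+\Big(1+2\,\frac{|d|+q+q'}{\lambda}\Big)\sigma .$$
Finally, $|d|+q\le\sqrt2\,q'$ and $q'\le\lambda$, so the bracket is at most $3+2\sqrt2<6$. ∎

## 4. Proof of the theorem

We treat both inequalities at once. Let $(A,B,\kappa)$ be either $(S,M,-1)$ or $(M,S,2)$. For $a\ge0$ put $\tau_a=\inf\{t:A_t>a\}$. Then
$$\tau_a<u\iff a<A_{u-},\qquad\text{and}\qquad A_{\tau_a-}\le a.\tag{6}$$
Hence $H$, respectively $G$, equals $pK$, where
$$K_u=\int F_u^{(\tau_a)}\,d\phi(a).$$

Let $W_t$ be the $d\phi$-measure of $\{a:\tau_a\le t\}$. By (6),
$$W_t=\lim_{u\downarrow t}\,d\phi\big([0,A_{u-})\big).\tag{7}$$
Thus $W$ is adapted, because the filtration is right-continuous.

For $s<u$ we have
$$S_{u-}-S_{s-}\le\sqrt{[X]_{u-}-[X]_{s-}},\qquad M_{u-}-M_{s-}\le\sup_{s\le v<u}|X_v-X_{s-}|.$$
Together with (6), this shows that the denominators occurring in $K$ never vanish:
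$$R_u^{(\tau_a)}\ge A_{u-}-a>0\qquad\text{whenever }\tau_a<u.\tag{8}$$

### Step 1. The inequality on a grid

Let $\mathbb D_n=2^{-n}\mathbb Z$, and let $\underline u$ be the last point of $\mathbb D_n$ strictly before $u$. For $v\in\mathbb D_n$ put
$$S^n_v=\Big(\sum_{w\in\mathbb D_n,\ w\le v}(X_w-X_{\underline w})^2\Big)^{1/2},\qquad M^n_v=\max_{w\in\mathbb D_n,\ w\le v}|X_w|,$$
and define $A^n,B^n$ accordingly. If $\underline s<\underline u$, let
$$F^{n,s}_u=\frac{X_{\underline u}-X_{\underline s}}{\Big((S^n_{\underline u})^2-(S^n_{\underline s})^2+\max_{v\in\mathbb D_n\cap[\underline s,\underline u]}(X_v-X_{\underline s})^2\Big)^{1/2}} .$$
Otherwise, including when $s=\infty$, let $F^{n,s}_u=0$. This is a step function of $u$, so $(F^{n,s}\cdot X)_t$ is a finite sum, defined path by path.

Fix a dyadic $t>0$, and take $n$ so large that $t\in\mathbb D_n$. For $s\in[0,t]$, apply the lemma to the sequence
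$$X_v-X_{\underline s},\qquad v\in\mathbb D_n\cap[\underline s,t].$$
For this sequence,
$$S^n_t-S^n_{\underline s}\le q_N\le S^n_t,\qquad M^n_t-M^n_{\underline s}\le m_N\le2M^n_t,\qquad I=(F^{n,s}\cdot X)_t.$$
Therefore
$$0\le A^n_t-A^n_{\underline s}\le6B^n_t+\kappa\,(F^{n,s}\cdot X)_t .$$

This holds on every path and for every $s\in[0,t]$. We may thus put $s=\tau_a$ and integrate over $a<A_t$. Exchanging the integral with the finite sum gives
$$\int_{[0,A_t)}\big(A^n_t-A^n_{\underline{\tau_a}}\big)\,d\phi(a)\le6B^n_t\,\phi(A_t)+\kappa\,(K^n\cdot X)_t,\tag{9}$$
where
$$K^n_u=\int F^{n,\tau_a}_u\,d\phi(a)=\sum_{w\in\mathbb D_n\cap[0,\underline u]}F^{n,w}_u\,(W_w-W_{\underline w}).$$
By (6), only levels $a<A_{u-}$ contribute to $K^n_u$. So the restriction to $a<A_t$ has no effect for $u\le t$, and $|K^n_u|\le\phi(A_{u-})$. The last sum shows that $K^n$ is a predictable step process. Hence the finite sum $(K^n\cdot X)_t$ is also its stochastic integral.

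### Step 2. The limit

By (Q), after passing to a subsequence and discarding a null set, $S^n_v-S_v\to0$ uniformly over the grid points of each bounded interval. The points $\underline s$ and $\underline u$ tend to $s$ and $u$ strictly from the left. By right-continuity of $X$, maxima over the grid points of $[0,t]$, $[0,s)$ or $[s,u)$ tend to the corresponding suprema. Hence
$$A^n_t\to A_t,\qquad B^n_t\to B_t,\qquad A^n_{\underline s}\to A_{s-},$$
and for all $s<u$ the numerator and denominator of $F^{n,s}_u$ tend to those of $F^{(s)}_u$.

By (8), it follows that $F^{n,\tau_a}_u\to F^{(\tau_a)}_u$ when $\tau_a<u$. When $\tau_a\ge u$, both sides are zero. Bounded convergence now gives $K^n_u\to K_u$ for every $u$. In particular, $K$ is predictable.

The process $\phi(A_-)$ is predictable and locally bounded. So by (D), $(K^n\cdot X)_t\to(K\cdot X)_t$ almost surely along a further subsequence. Fatou's lemma in (9), together with (6), yields
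$$\Phi(A_t)=\int_{[0,A_t)}(A_t-a)\,d\phi(a)\le6B_t\,\phi(A_t)+\kappa\,(K\cdot X)_t .\tag{10}$$
Both sides are right-continuous in $t$. Thus, almost surely, (10) holds for all $t\ge0$.

### Step 3. A tangent line

By convexity of $\Phi$ and (1), for all $x,z\ge0$,
$$z\phi(x)\le\Phi(z)-\Phi(x)+x\phi(x)\le\Phi(z)+(p-1)\Phi(x).$$
Multiply (10) by $p$, and use this with $x=A_t$ and $z=6pB_t$. The result is
$$\Phi(A_t)\le\Phi(6pB_t)+\kappa\,(pK\cdot X)_t,$$
which is (2).

### Step 4. Regularity

Fix $a$ and consider $u\mapsto F_u^{(\tau_a)}$. It vanishes for $u\le\tau_a$. For $u>\tau_a$ it is a quotient of left-continuous functions, with positive denominator by (8). So it is left-continuous, and by bounded convergence so is $K$.

The same function has a right limit at $u$ whenever $a\ne A_u$. Indeed, if $a>A_u$, then $\tau_a>u$, so the function vanishes near $u$. If $a<A_u$, then its numerator and denominator have right limits at $u$, and the limit of the denominator is at least $A_u-a>0$ by (8).

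Suppose now that $\phi$ is continuous and $\phi(0)=0$. Then the single level $a=A_u$ is $d\phi$-null, so $K$ has right limits by bounded convergence. Moreover, (7) becomes $W=\phi(A)$. By definition, $dW$ is the image of $d\phi$ under $a\mapsto\tau_a$, restricted to finite times. Therefore
$$K_u=\int_{[0,u)}F^{(s)}_u\,dW_s=\int_{[0,u)}F^{(s)}_u\,d\phi(A_s),$$
which is (3). ∎

**Remark.** The continuous-time Davis inequalities of [S, Theorem 1],
$$S\le3M-F^{(0)}\cdot X,\qquad M\le6S+2F^{(0)}\cdot X,$$
follow from the lemma by the same limit, with $s=0$ and no averaging. A zero denominator does no harm there. If $R^{(0)}_u=0$, then $X$ vanishes before $u$, so $F^{n,0}_u=F^{(0)}_u=0$.
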